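\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}\enspace}

\begin{document}

\title[A short proof of the transference theorem]{A short proof of the transference theorem for random discrete structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schacht's transference theorem, which yields the thresholds for Szemer\'edi's theorem in random sets of integers and for Tur\'an-type problems in random graphs and hypergraphs. We define the fingerprint of an independent set as a minimiser of one explicit function, and we bound the number of edges in its container by one application of the Cauchy--Schwarz inequality. The proof involves no induction, algorithm, or iteration, and its only other tool is Chernoff's inequality.
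\end{abstract}

\maketitle

\section{Introduction}

Many theorems of extremal combinatorics bound the size of the \emph{independent sets} of a hypergraph $H=(V,E)$, that is, of the subsets of $V$ which contain no edge. If $V=[n]=\{1,\dots,n\}$ and the edges are the arithmetic progressions of length~$k$, then independent sets have size $o(|V|)$ by Szemer\'edi's theorem~\cite{Sz}. If $V=E(K_n)$ and the edges are the copies of a graph~$F$, then they have size at most $\big(1-\frac1{\chi(F)-1}+o(1)\big)|V|$ by the Erd\H os--Stone theorem~\cite{ErSt}.

Let $V_q$ be the random set which contains each element of $V$ independently with probability~$q$. One may ask how small $q$ can be if the same bound on the relative size of independent sets is to hold inside $V_q$ asymptotically almost surely (a.a.s.), that is, with probability tending to~$1$. Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch} answered this question for a wide class of problems. The main theorem of~\cite{Sch}, restated as Theorem~\ref{thm:main} below, requires only a supersaturated form of the extremal result and a second moment bound for the degrees of~$H$. Its proof is an induction, each step of which exposes $V_q$ in many rounds and uses the deletion method of R\"odl and Ruci\'nski~\cite{RR}. Conlon and Gowers work with dense models instead. Their approach was recently generalised by Allen, B\"ottcher, Lada, and Mergoni Cecchelli~\cite{ABLM}, and Nenadov~\cite{Ne26} found a simpler proof of a version of that generalisation.

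The shortest route so far is the container method of Balogh, Morris, and Samotij~\cite{BMS} and of Saxton and Thomason~\cite{ST}, which goes back to Kleitman and Winston~\cite{KW}. One shows that every independent set $W$ has a small subset~$S$, its \emph{fingerprint}, which determines a \emph{container} $U(S)\supseteq W$ spanning few edges. A union bound over the fingerprints then gives the result for $V_q$. The difficulty lies in finding the containers, and several simpler constructions are known. Bernshteyn, Delcourt, Towsner, and Tserunyan~\cite{BDTT} gave a nonalgorithmic one, and Nenadov~\cite{Ne21} obtained a probabilistic variant from the deletion method. Nenadov and Pham~\cite{NP} run a greedy procedure inside an induction on the uniformity and then iterate the resulting lemma. Campos and Samotij~\cite{CS} gave two constructions which need no iteration.

The work closest to ours is~\cite[Theorem~B]{CS}. There an algorithm queries vertices according to their occupation probabilities in a hard-core model. An inequality for decreasing families \cite[Proposition~2.2]{CS} gives a lower bound on the probability that $S$ together with a $p$-random subset of the container is independent, and Janson's inequality turns this into information on the edges of the container.

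We keep the idea of Campos and Samotij of testing $S$ against an auxiliary random set $V_p$, but we replace the probability of independence by an expectation:
\[
\varphi(S)=\EE\Big[\max\big\{|X|\colon X\subseteq V_p\setminus S\text{ and }S\cup X\text{ is independent}\big\}\Big].
\]
For a small constant $\eta$, the fingerprint of $W$ is a set $S\subseteq W$ minimising $\varphi(S)+\eta|S|$, and the container consists of the vertices whose addition to $S$ lowers $\varphi$ by at most~$\eta$. The minimisation takes the place of the algorithm, a one-line exchange argument that of the inequality for decreasing families, and the Cauchy--Schwarz inequality that of Janson's inequality. The quantity left by the last step is exactly one which Schacht assumes to be bounded, so the hypergraph needs no preparation.

This construction and its analysis (Section~\ref{sec:lemma}) are the contribution of the paper. The concluding union bound is the usual one from~\cite{BMS,ST}, and the Cauchy--Schwarz inequality is applied to squared degrees already in~\cite{Sch}. Potentials given by the expected optimum over a random continuation also occur in online learning, under the name random playout (see, e.g.,~\cite{RSS}).

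In the next section we recall the two best known consequences of the transference theorem. The theorem itself is stated and proved in Section~\ref{sec:main}, which can be read on its own, and the consequences are derived in Section~\ref{sec:appl}.

\section{Threshold results}\label{sec:results}

Both theorems of this section are from~\cite{Sch}; see also~\cite{CG}.

\subsection{Arithmetic progressions and homothetic copies}
A \emph{homothetic copy} of a finite set $F\subseteq\NN^\ell$ is a set $y+\lambda F$ with $y\in\NN^\ell$ and $\lambda>0$. We write $X\to_\eps F$ if one can find such a copy in each subset of $X$ with at least $\eps|X|$ elements. Furstenberg and Katznelson~\cite{FK} proved that $[n]^\ell\to_\eps F$ for large $n$, and $F=[k]$ gives Szemer\'edi's theorem. For progressions of length three the threshold in random sets was found by Kohayakawa, \L uczak, and R\"odl~\cite{KLR96}.

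\begin{theorem}\label{thm:FK}
Let $F\subseteq\NN^\ell$ have $k\ge3$ elements and let $\eps\in(0,1)$. There are $C>c>0$ such that the probability of $([n]^\ell)_{q_n}\to_\eps F$ tends to~$0$ if $q_n\le cn^{-1/(k-1)}$ and to~$1$ if $q_n\ge Cn^{-1/(k-1)}$.
\end{theorem}

\subsection{Tur\'an problems for graphs and hypergraphs}
Let $F$ be an $\ell$-uniform hypergraph with $v(F)$ vertices and $e(F)\ge2$ edges. Its \emph{Tur\'an density} $\pi(F)$ is the limit, as $n\to\infty$, of the largest edge density of an $\ell$-uniform hypergraph on $n$ vertices without a copy of~$F$. Put
\[
m(F)=\max\left\{\frac{e(F')-1}{v(F')-\ell}\colon F'\subseteq F,\ e(F')\ge2\right\},
\]
and let $G^{(\ell)}(n,q)$ be the hypergraph on $[n]$ with edge set $V_q$, where $V=\binom{[n]}{\ell}$. We write $G\to_\beta F$ if every spanning sub-hypergraph of $G$ with at least $\beta e(G)$ edges contains a copy of~$F$. For graphs, the 1-statement of the next theorem was conjectured by Kohayakawa, \L uczak, and R\"odl~\cite{KLR97}.

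\begin{theorem}\label{thm:Tur}
Let $F$ be an $\ell$-uniform hypergraph in which some two edges intersect, and let $0<\eps<1-\pi(F)$. There are $C>c>0$ such that the probability of $G^{(\ell)}(n,q_n)\to_{\pi(F)+\eps}F$ tends to~$0$ if $q_n\le cn^{-1/m(F)}$ and to~$1$ if $q_n\ge Cn^{-1/m(F)}$.
\end{theorem}

Schacht also applies the transference theorem to density regular systems and to Schur's equation. Those deductions are unaffected by the new proof, and we do not repeat them.

\section{Main technical result}\label{sec:main}

Let $H=(V,E)$ be a $k$-uniform hypergraph. For $U\subseteq V$ let $e(U)$ be the number of edges contained in~$U$. For $v\in V$ and $0\le i\le k-1$ put
\[
\deg_i(v,U)=\big|\{e\in E\colon v\in e\text{ and }|(e\setminus\{v\})\cap U|\ge i\}\big|
\]
and
\[
\mu_i(H,q)=\EE\Big[\sum_{v\in V}\deg_i^2(v,V_q)\Big].
\]
The following two notions from~\cite{Sch} concern a sequence $\bH=(H_n)_{n\in\NN}$ of $k$-uniform hypergraphs $H_n=(V_n,E_n)$ and a sequence $\bp=(p_n)_{n\in\NN}$ in $(0,1)$.

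\begin{definition}
For $\alpha\ge0$, the sequence $\bH$ is \textbf{$\alpha$-dense} if for each $\eps>0$ there is $\zeta>0$ such that, once $n$ is large, all sets $U\subseteq V_n$ with $|U|\ge(\alpha+\eps)|V_n|$ satisfy $e(U)\ge\zeta|E_n|$.
\end{definition}

\begin{definition}
For $K\ge1$, the sequence $\bH$ is \textbf{$(K,\bp)$-bounded} if, once $n$ is large, $\mu_i(H_n,q)\le Kq^{2i}|E_n|^2/|V_n|$ holds for all $i\in[k-1]$ and all $q\in[p_n,1)$.
\end{definition}

\begin{theorem}[{Schacht~\cite[Theorem~3.3]{Sch}}]\label{thm:main}
Suppose that $\bH$ is $\alpha$-dense and $(K,\bp)$-bounded and that $p_n^k|E_n|\to\infty$. Then for each $\delta>0$ there is $C\ge1$ such that, whenever $Cp_n\le q_n\le1$, a.a.s.\ every set $W\subseteq(V_n)_{q_n}$ with $|W|\ge(\alpha+\delta)|(V_n)_{q_n}|$ contains an edge of~$H_n$.
\end{theorem}

The statement in~\cite{Sch} has the further assumption that $q_n<1/\omega_n$ for a given sequence $\omega_n\to\infty$, which we do not need. We prove the following version for a single hypergraph. It uses boundedness only for $i=k-1$ and $q=p$. That one second moment condition suffices for results of this kind is known from~\cite{Ne21,Ne26}. Logarithms are natural.

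\begin{theorem}\label{thm:finite}
Let $\alpha\ge0$ and $\delta,\zeta,K>0$ with $\alpha+\delta\le1$, and let $p\in(0,1)$. Let $H=(V,E)$ be a $k$-uniform hypergraph with $N$ vertices and at least one edge, such that
\begin{enumerate}
\item[(a)] $e(U)\ge\zeta|E|$ for all $U\subseteq V$ with $|U|\ge(\alpha+\delta/4)N$, and
\item[(b)] $\mu_{k-1}(H,p)\le Kp^{2k-2}|E|^2/N$.
\end{enumerate}
If
\[
Cp\le q\le 1,\qquad\text{where}\qquad C=\frac{384K}{\zeta^2\delta^2}\log\frac{192}{\delta^2},
\]
then with probability at least $1-2\exp(-\delta^2qN/96)$ every set $W\subseteq V_q$ with $|W|\ge(\alpha+\delta)|V_q|$ contains an edge.
\end{theorem}

Theorem~\ref{thm:finite} follows by a union bound from the next lemma.

\begin{lemma}\label{lem:main}
Let $H=(V,E)$ be a $k$-uniform hypergraph on $N$ vertices which satisfies~{\rm(b)}, and let $\eta>0$. One can assign a set $U(S)\subseteq V$ to every independent set $S$ in such a way that
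\begin{enumerate}
\item[(i)] for every independent set $W$ there is a set $S$ with $S\subseteq W\subseteq U(S)$ and $|S|\le pN/\eta$, and
\item[(ii)] $e(U(S))\le\sqrt{\eta K}\,|E|$ for every independent set $S$.
\end{enumerate}
\end{lemma}

\subsection{Probabilistic tools}
The only result quoted in the proof is the following form of Chernoff's inequality (see~\cite[Theorem~2.1]{JLR}).

\begin{theorem}[Chernoff's inequality]
Let $Z$ be a binomial random variable with $\EE[Z]\le m$, and let $0<\eps\le1$. Then each of the events $Z\ge\EE[Z]+\eps m$ and $Z\le\EE[Z]-\eps m$ has probability at most $\exp(-\eps^2m/3)$.
\end{theorem}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}
We write $A+v$ for $A\cup\{v\}$ and $A-v$ for $A\setminus\{v\}$. Let $S$ be independent and let $R\subseteq V$. An \emph{extension of $S$ in $R$} is a set $X\subseteq R\setminus S$ for which $S\cup X$ is independent. Let $a(S,R)$ be the largest size of such an extension, and define
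\[
\varphi(S)=\EE\big[a(S,V_p)\big]
\]
and
\[
U(S)=\big\{v\in V\colon S+v\text{ is independent and }\varphi(S)-\varphi(S+v)\le\eta\big\}.
\]
Note that $0\le\varphi(S)\le pN$ and $S\subseteq U(S)$.

\step{Proof of (i)}
Choose $S\subseteq W$ so as to minimise $\varphi(S)+\eta|S|$. Comparison with the empty set gives $\eta|S|\le\varphi(\varnothing)\le pN$. For $v\in W\setminus S$, comparison with $S+v$ gives $\varphi(S)\le\varphi(S+v)+\eta$. Hence $W\subseteq U(S)$.

\step{Proof of (ii)}
Fix an independent set $S$ and write $U=U(S)$ and $R=V_p$. Let $X$ be a largest extension of $S$ in $R$, with ties broken by any fixed rule, and put
\[
D=(R\cap U)\setminus(S\cup X).
\]
Removing $D$ from $R\cap U$ leaves an independent set. We first show that $D$ is small on average.

Fix $v\in U\setminus S$ and consider
\[
Y=a(S,R-v)-a(S+v,R).
\]
An extension of $S+v$ in $R$ avoids $v$, and it is also an extension of $S$ in $R-v$. Thus $Y$ depends only on $R-v$, and $Y\ge0$. Since $a(S,R-v)\le a(S,R)$, we have
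\[
\EE[Y]\le\varphi(S)-\varphi(S+v)\le\eta.
\]
Suppose that $v\in D$. As $v\notin X$, the set $X$ is an extension of $S$ in $R-v$. As $v\in R$, adding $v$ to an extension of $S+v$ in $R$ gives an extension of $S$ in $R$. Therefore
\[
a(S,R-v)\ge|X|=a(S,R)\ge a(S+v,R)+1,
\]
that is, $Y\ge1$. Since $Y$ is independent of the event $v\in R$, it follows that
\[
\PP(v\in D)\le\PP(v\in R)\,\PP(Y\ge1)\le p\eta.
\]
Summing over $v\in U\setminus S$ gives $\EE|D|\le\eta pN$.

Every edge contained in $R\cap U$ has a vertex in $D$, and $D\subseteq R$. Hence the Cauchy--Schwarz inequality yields
\[
p^ke(U)=\EE\big[e(R\cap U)\big]
\le\EE\Big[\sum_{v\in D}\deg_{k-1}(v,R)\Big]
\le\bigg(\EE|D|\cdot\EE\Big[\sum_{v\in R}\deg_{k-1}^2(v,R)\Big]\bigg)^{1/2}.
\]
The last expectation equals $p\,\mu_{k-1}(H,p)$, because $\deg_{k-1}(v,R)$ depends only on $R-v$. By~(b) we conclude that
\[
p^ke(U)\le\bigg(\eta pN\cdot Kp^{2k-1}\frac{|E|^2}{N}\bigg)^{1/2}=\sqrt{\eta K}\,p^k|E|,
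\]
which proves~(ii).\qed

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:finite}}
We begin with the version for a single hypergraph.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Set
\[
\eps=\frac\delta4,\qquad x=\frac{\eps^2}{12},\qquad\eta=\frac{\zeta^2}{2K},\qquad m=qN,\qquad s=\frac{pN}{\eta}.
\]
Then $C=\log(1/x)/(x\eta)$, so $q\ge Cp$ means that $s\log(1/x)\le xm$. In particular, $s\le\eps m$. Apply Lemma~\ref{lem:main}. By~(ii), every set $U(S)$ spans fewer than $\zeta|E|$ edges, and so $|U(S)|<(\alpha+\eps)N$ by~(a).

By Chernoff's inequality, $|V_q|\ge(1-\eps)m$ fails with probability at most $\exp(-4xm)$. Suppose that it holds and that $V_q$ contains an independent set $W$ with $|W|\ge(\alpha+\delta)|V_q|$. Since $\alpha+\delta\le1$, we have $|W|\ge(\alpha+3\eps)m$. By~(i), some independent set $S$ with $|S|\le s\le\eps m$ then satisfies
\begin{equation}\label{eq:bad}
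S\subseteq V_q\qquad\text{and}\qquad\big|V_q\cap(U(S)\setminus S)\big|\ge(\alpha+2\eps)m.
\end{equation}
For fixed $S$ these two events are independent. The first has probability $q^{|S|}$. The second concerns a binomial variable with mean at most $(\alpha+\eps)m\le m$, so it has probability at most $\exp(-4xm)$. Moreover,
\[
\sum_{S\subseteq V,\ |S|\le s}q^{|S|}\le x^{-s}\sum_{S\subseteq V}(xq)^{|S|}=x^{-s}(1+xq)^N\le\exp(2xm).
\]
Hence~\eqref{eq:bad} holds for some $S$ with probability at most $\exp(-2xm)$. Altogether, the conclusion fails with probability at most $2\exp(-2xm)=2\exp(-\delta^2qN/96)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $(p_n|V_n|)^k\ge p_n^k|E_n|\to\infty$, we have $E_n\ne\varnothing$ for large $n$, and $q_n|V_n|\to\infty$ whenever $q_n\ge p_n$. In particular, the random set is a.a.s.\ nonempty, so for $\alpha+\delta>1$ there is no set $W$ to consider.

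Let $\alpha+\delta\le1$. For large $n$, denseness gives~(a) with some $\zeta$ independent of~$n$, and for $k\ge2$ boundedness gives~(b). (For $k=1$ we have $\mu_0(H_n,p_n)=|E_n|$. Applying~(a) to the set of vertices which are not edges shows that $|E_n|\ge\delta|V_n|/2$, so~(b) holds with $2/\delta$ in place of~$K$.) Now Theorem~\ref{thm:finite} applies with a constant $C$ independent of $n$, which we may increase to be at least~$1$, and the failure probability tends to~$0$.
\end{proof}

\section{Proof of the threshold results}\label{sec:appl}

The arguments in this section are standard (compare~\cite{BMS,Sch}) and are included for completeness. We drop the index $n$ and write $N=|V|$.

\subsection{Degree conditions and the 0-statements}
Let $\Delta_j(H)$ be the largest number of edges of $H$ containing a given set of $j$ vertices. Suppose that, for some constant~$L$,
\begin{equation}\label{eq:deg}
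\Delta_j(H)\le Lp^{j-1}\frac{|E|}{N}\qquad\text{for all }j\in[k].
\end{equation}
Then~(b) holds with $K=k2^{k-1}L$, since
\begin{align*}
\mu_{k-1}(H,p)&=\sum_{e,f\in E}|e\cap f|\,p^{|e\cup f|-1}\\
&\le|E|\sum_{j=1}^kj\binom kj\Delta_j(H)\,p^{2k-j-1}
\le k2^{k-1}Lp^{2k-2}\frac{|E|^2}{N}.
\end{align*}

\begin{remark}
Under~\eqref{eq:deg}, Lemma~\ref{lem:main} with $\eta=\eps^2/K$ gives fingerprints of size at most $K\eps^{-2}pN$ and containers spanning at most $\eps|E|$ edges. Thus Section~\ref{sec:lemma} also proves this common form of the container theorem of~\cite{BMS,ST}.
\end{remark}

Both 0-statements follow from the next proposition.

\begin{proposition}\label{prop:zero}
Let $k\ge2$, and consider a sequence of $k$-uniform hypergraphs which satisfy~{\rm(b)} with a fixed $K$, where $pN\to\infty$ and $p^k|E|=O(pN)$. For each $\gamma>0$ there is $c>0$ such that, for $q\le cp$, a.a.s.\ $V_q$ contains an independent set of size at least $(1-\gamma)|V_q|$.
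\end{proposition}

\begin{proof}
Let $Z=e(V_q)$. We can delete one vertex from every edge inside $V_q$, so it suffices to show that a.a.s.\ $Z\le\gamma|V_q|$. For $q\le p$ we have
\[
\EE[Z]\le\Big(\frac qp\Big)^2p^k|E|
\qquad\text{and}\qquad
\operatorname{Var}[Z]\le\sum_{e\cap f\ne\varnothing}q^{|e\cup f|}\le\Big(\frac qp\Big)^2p\,\mu_{k-1}(H,p).
\]
Both bounds are at most $M(qN)^2/(pN)$ for some constant $M>0$. Let $c=\min\{1,\gamma/(4M)\}$. For those $n$ with $qN\le(pN)^{1/3}$ we have $\EE[Z]=o(1)$, so a.a.s.\ $Z=0$. For the remaining $n$, a.a.s.\ $|V_q|\ge qN/2$. Moreover, $\EE[Z]\le\gamma qN/4$, and Chebyshev's inequality gives $\PP(Z>\gamma qN/2)\le16M/(\gamma^2pN)=o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:FK}}
Let $V=[n]^\ell$, let $E$ consist of the homothetic copies of $F$ in $V$, and let $p=n^{-1/(k-1)}$. Then $|E|=\Theta(n^{\ell+1})$, and $pN\to\infty$ because $k\ge3$. A point lies in $O(n)$ copies and two points lie in $O(1)$ copies. Since $np^{j-1}\ge1$ for $j\le k$, this gives~\eqref{eq:deg} and hence~(b).

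We use the Furstenberg--Katznelson theorem~\cite{FK} in its well-known counting form, which follows by the averaging argument of Varnavides~\cite{Va}: for every $\gamma>0$ there is $\zeta'>0$ such that, for large $n$, any $\gamma n^\ell$ or more points of $[n]^\ell$ contain at least $\zeta'n^{\ell+1}$ homothetic copies of~$F$. This gives~(a) with $\alpha=0$ and $\delta=\eps$, and Theorem~\ref{thm:finite} yields the 1-statement.

Since $p^k|E|=\Theta(pN)$, Proposition~\ref{prop:zero} with $\gamma=1-\eps$ yields the 0-statement.\qed

\subsection{Proof of Theorem~\ref{thm:Tur}}
We may assume that $F$ has no isolated vertices. Let $V=\binom{[n]}{\ell}$, let $E$ consist of the edge sets of the copies of $F$, and let $k=e(F)$ and $p=n^{-1/m(F)}$. Then $|E|=\Theta(n^{v(F)})$. Two intersecting edges of $F$ show that $m(F)\ge1/(\ell-1)$, so $pN=\Omega(n)$.

Suppose that $j\ge1$ elements of $V$ lie in a common copy of $F$ and together cover $t$ points of $[n]$. Then $j-1\le m(F)(t-\ell)$, that is, $n^{\ell-t}\le p^{j-1}$. The number of copies containing them is therefore
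\[
O\big(n^{v(F)-t}\big)=O\big(p^{j-1}n^{v(F)-\ell}\big)=O\big(p^{j-1}|E|/N\big),
\]
which gives~\eqref{eq:deg} and hence~(b).

The supersaturation theorem of Erd\H os and Simonovits~\cite{ErSi} states that for every $\gamma>0$ there is $\zeta'>0$ such that, for large $n$, every $\ell$-uniform hypergraph on $n$ vertices with at least $(\pi(F)+\gamma)\binom n\ell$ edges contains at least $\zeta'n^{v(F)}$ copies of~$F$. This gives~(a) with $\alpha=\pi(F)$ and $\delta=\eps$, and Theorem~\ref{thm:finite} yields the 1-statement.

For the 0-statement, let $F'\subseteq F$ attain the maximum in the definition of $m(F)$, and let $H'=(V,E')$ be the hypergraph of copies of~$F'$. Then $F'$ has no isolated vertices and $m(F')=m(F)$, so the computation above shows that $H'$ satisfies~(b) with the same~$p$. Moreover, $p^{e(F')}|E'|=\Theta(pN)$. Independent sets of $H'$ contain no copy of $F$, and so Proposition~\ref{prop:zero}, applied to $H'$ with $\gamma=1-\pi(F)-\eps$, completes the proof.\qed

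\begin{thebibliography}{99}

\bibitem{ABLM} P.~Allen, J.~B\"ottcher, J.~Lada, and D.~Mergoni Cecchelli, \emph{A generalised transference principle}, arXiv:2608.17982 (2026).

\bibitem{BMS} J.~Balogh, R.~Morris, and W.~Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

\bibitem{BDTT} A.~Bernshteyn, M.~Delcourt, H.~Towsner, and A.~Tserunyan, \emph{A short nonalgorithmic proof of the containers theorem for hypergraphs}, Proc. Amer. Math. Soc. \textbf{147} (2019), 1739--1749.

\bibitem{CS} M.~Campos and W.~Samotij, \emph{Towards an optimal hypergraph container lemma}, arXiv:2408.06617 (2024).

\bibitem{CG} D.~Conlon and W.~T. Gowers, \emph{Combinatorial theorems in sparse random sets}, Ann. of Math. (2) \textbf{184} (2016), 367--454.

\bibitem{ErSi} P.~Erd\H os and M.~Simonovits, \emph{Supersaturated graphs and hypergraphs}, Combinatorica \textbf{3} (1983), 181--192.

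\bibitem{ErSt} P.~Erd\H os and A.~H. Stone, \emph{On the structure of linear graphs}, Bull. Amer. Math. Soc. \textbf{52} (1946), 1087--1091.

\bibitem{FK} H.~Furstenberg and Y.~Katznelson, \emph{An ergodic Szemer\'edi theorem for commuting transformations}, J. Analyse Math. \textbf{34} (1978), 275--291.

\bibitem{JLR} S.~Janson, T.~\L uczak, and A.~Ruci\'nski, \emph{Random graphs}, Wiley-Interscience, New York, 2000.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{KLR96} Y.~Kohayakawa, T.~\L uczak, and V.~R\"odl, \emph{Arithmetic progressions of length three in subsets of a random set}, Acta Arith. \textbf{75} (1996), 133--163.

\bibitem{KLR97} Y.~Kohayakawa, T.~\L uczak, and V.~R\"odl, \emph{On $K^4$-free subgraphs of random graphs}, Combinatorica \textbf{17} (1997), 173--213.

\bibitem{Ne21} R.~Nenadov, \emph{Probabilistic hypergraph containers}, arXiv:2111.06363 (2021).

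\bibitem{Ne26} R.~Nenadov, \emph{Simplified dense model theorem for random discrete structures}, arXiv:2610.39176 (2026).

\bibitem{NP} R.~Nenadov and H.~T. Pham, \emph{Short proof of the hypergraph container theorem}, Combin. Probab. Comput. (2025); arXiv:2408.08514.

\bibitem{RSS} A.~Rakhlin, O.~Shamir, and K.~Sridharan, \emph{Relax and randomize: from value to algorithms}, Advances in Neural Information Processing Systems \textbf{25} (2012).

\bibitem{RR} V.~R\"odl and A.~Ruci\'nski, \emph{Threshold functions for Ramsey properties}, J. Amer. Math. Soc. \textbf{8} (1995), 917--942.

\bibitem{ST} D.~Saxton and A.~Thomason, \emph{Hypergraph containers}, Invent. Math. \textbf{201} (2015), 925--992.

\bibitem{Sch} M.~Schacht, \emph{Extremal results for random discrete structures}, Ann. of Math. (2) \textbf{184} (2016), 333--365.

\bibitem{Sz} E.~Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.

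\bibitem{Va} P.~Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. \textbf{34} (1959), 358--360.

\end{thebibliography}

\end{document}
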